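\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Singularities and free boundaries of fractional constraint maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove partial regularity, with the optimal exponent, for the energy minimizing solutions $U$ of the system with a multivalued boundary condition
\[
\left\{
\begin{array}{ll}
\operatorname{div}\big(y^{1-2s}\nabla U\big)=0, & y>0,\medskip\\
-\lim\limits_{y\searrow 0}y^{1-2s}\partial_yU+N_M(u)\ni 0, & u=U(\cdot,0),
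\end{array}
\right.
\]
where $0<s<1$, $M$ is the closure of a smooth, not necessarily convex, domain of $\R^m$ and $N_M$ is its normal cone. This covers the maps which minimize the $H^s$ energy under the constraint $u\in M$. The map $u$ is of class $C^{1,s}$ outside a closed singular set of codimension at least $2$ if $s\geq1/2$, and at least $1$ if $s<1/2$. We then show that, for every smooth bounded convex obstacle $\R^m\setminus M$, the singular set stays at a uniform distance from the free boundary. In contrast with the Dirichlet integral, no curvature assumption is needed. For $s>1/2$ the separation can fail for a star-shaped obstacle.
\end{abstract}

\textbf{AMS Classification subjects:} 35R35, 35R11, 58E20, 49N60, 49J40.

\section{Introduction}

Maps which minimize the Dirichlet integral while their image avoids a given obstacle were studied in two variables by S. Hildebrandt \cite{hi}. In higher dimensions these \emph{constraint maps} may be discontinuous, like the harmonic maps of R. Schoen and K. Uhlenbeck \cite{su}. Their partial regularity was proved by F. Duzaar and M. Fuchs \cite{df} and by S. Luckhaus \cite{lu}.

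A constraint map also has a free boundary, along which it leaves the obstacle. This was investigated by A. Figalli, S. Kim and H. Shahgholian \cite{fks}; see Y. Liu \cite{li} for the role of the smoothness of the target. Free boundary methods apply only where the map is continuous, so a central question is whether the discontinuities can reach the free boundary. A. Figalli, A. Guerra, S. Kim and H. Shahgholian \cite{fgks} proved that they cannot if the obstacle is uniformly convex, and that convexity alone is not sufficient.

For the fractional Laplacian the scalar theory is well developed. Solutions of the obstacle problem are $C^{1,s}$, by I. Athanasopoulos and L. Caffarelli \cite{ac} for $s=1/2$ and by L. Caffarelli, S. Salsa and L. Silvestre \cite{css} for every $s$. For systems with a convex admissible set we mention the $C^{1,\alpha}$ estimates of A. Arkhipova and N. Ural'tseva \cite{au}, which correspond to $s=1/2$, and the study of $N$ membranes by C. Lo and J.F. Rodrigues \cite{lr}.

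Our model is the problem
\begin{equation}\label{gag}
\text{minimize}\quad\iint_{(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)}\frac{|u(x)-u(z)|^2}{|x-z|^{n+2s}}\,dx\,dz\quad\text{among maps }u:\R^n\to M
\end{equation}
with prescribed values outside $\Omega$. It describes an elastic body with long range interactions, stretched around the solid obstacle $\R^m\setminus M$. By the extension of L. Caffarelli and L. Silvestre \cite{cs} it becomes a local problem in a half-space, with the constraint imposed only on the boundary.

For $s=1/2$ this is a harmonic map problem whose supporting surface has an edge. In that setting F. Duzaar and J. Grotowski \cite{dg} proved partial H\"older regularity, and S. Hildebrandt and J.C.C. Nitsche \cite{hn} proved the $C^{1,1/2}$ regularity of two-dimensional minimal surfaces. Targets without boundary were treated by R. Hardt and F.-H. Lin \cite{hl2} and by F. Duzaar and K. Steffen \cite{ds} for $s=1/2$, by V. Millot, Y. Sire and H. Yu \cite{msy} for $n=1$, and by V. Millot, M. Pegon and A. Schikorra \cite{mps} for spheres.

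Our aim is to answer three questions about (\ref{gag}), for all $n$ and $s$: how large the singular set is, how regular the map is elsewhere, and whether singularities can meet the free boundary when the obstacle is convex. Apart from the cases just quoted, these questions were open as far as we know. The answer to the third differs from the local one, since every smooth bounded convex obstacle keeps the singularities away. The reason is that the extension of a singular blow-up lies in the \emph{interior} of the obstacle, and this presses the map against it. We do not study the degenerate points of the free boundary.

Section 2 contains the assumptions, the main results and the example of a non-convex obstacle. In Section 3 we establish a gluing inequality and deduce the partial regularity. The optimal regularity is proved in Section 4, and the separation theorem in Section 5.

\section{Main results}

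Let $n\geq1$, $m\geq2$, $s\in(0,1)$ and $a=1-2s$. We write $X=(x,y)\in\R^n\times(0,\infty)$ and $d\mu=y^a\,dX$. We denote by $B_r^+(x)$ the upper half-ball with center $(x,0)$ and by $B_r'(x)\subset\R^n$ its flat part; the center is omitted when $x=0$. The Sobolev space associated with $\mu$ is $H^1_a$. The traces on $\{y=0\}$ of maps $U,V$ are denoted by $u,v$. A \emph{test function} is an element of $H^1_a(B_1^+)$ with compact support in $B_1^+\cup B_1'$.

We consider the following assumptions:

\begin{itemize}
\item[(I)] $M$ is the closure of a connected open subset of $\R^m$ whose boundary is a nonempty compact $C^\infty$ hypersurface.
\item[(II)] The obstacle $\mathcal{O}=\R^m\setminus M$ is bounded and convex.
\end{itemize}

Assumption (I) is always in force, and (II) only where it is mentioned. Let $d$ be the signed distance to $\partial M$, positive in the interior of $M$. Near $\partial M$ it is smooth, and there we put $\nu=\nabla d$ and $\Pi(z)=z-d(z)\nu(z)$. By (I) there is a constant $C_M$ such that
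\begin{equation}\label{curve}
\text{any }p,q\in M\text{ are joined in }M\text{ by a curve of length at most }C_M|p-q|
\end{equation}
and
\begin{equation}\label{ball}
\nu(p)\cdot(z-p)\geq-C_M|z-p|^2,\qquad p\in\partial M,\ z\in M.
\end{equation}

\begin{definition}
A map $U\in H^1_a(B_1^+;\R^m)$ is \emph{admissible} if $u\in M$ a.e. on $B_1'$. An admissible map $U$ is a \emph{minimizer} if
\[
\int_{B_1^+}|\nabla U|^2d\mu\leq\int_{B_1^+}|\nabla V|^2d\mu
\]
for every admissible $V$ such that $V-U$ is a test function. Minimizers in other half-balls are defined in the same way.
\end{definition}

A minimizer satisfies $\operatorname{div}(y^a\nabla U)=0$, and so it is smooth, for $y>0$.

\begin{definition}
The \emph{singular set} $\Sigma$ of a minimizer is the complement in $B_1'$ of the largest open set on which $u$ has a continuous representative. The \emph{non-contact set} and the \emph{free boundary} are
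\[
\N=\{x\in B_1'\setminus\Sigma:\ u(x)\notin\partial M\},\qquad\Gamma=B_1'\cap\partial\N.
\]
\end{definition}

\begin{remark}
A) The extension of \cite{cs} has the least energy among the maps with a given trace, and this energy is a constant multiple of the double integral in (\ref{gag}). Hence the extension of a solution of (\ref{gag}) is a minimizer in $B_r^+(x)$ whenever $B_r'(x)\Subset\Omega$ (see \cite{mps} for the localization). Theorems \ref{t1}--\ref{t3} therefore apply to (\ref{gag}).

B) Singular points do occur under (II). The projection onto $\overline{\mathcal O}$ is $1$-Lipschitz and sends $M$ to $\partial\mathcal O$. So an $\overline{\mathcal O}$-valued map which minimizes among the maps with trace in $\partial\mathcal O$ is a minimizer in our sense. For $n=m=2$, $s=1/2$ and the unit disc, the extension of $x/|x|$ is such a map by \cite{mp}.
\end{remark}

The first two theorems hold for every target.

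\begin{theorem}[Partial regularity]\label{t1}
Every minimizer is locally bounded in $B_1^+\cup B_1'$, and
\[
\dim_{\mathcal H}\Sigma\leq k_*,\qquad\text{where}\quad k_*=\begin{cases}n-1&\text{if }s<1/2,\\ n-2&\text{if }s\geq1/2.\end{cases}
\]
The set $\Sigma$ is locally finite if $k_*=0$, and empty if $k_*<0$.
\end{theorem}

\begin{theorem}[Optimal regularity]\label{t2}
The trace of every minimizer belongs to $C^{1,s}_{loc}(B_1'\setminus\Sigma)$. The free boundary is a $C^{1,\alpha}$ hypersurface, for some $\alpha>0$, near every $x_0\in\Gamma\setminus\Sigma$ such that
\[
\limsup_{r\searrow0}\ r^{-1-s}\sup_{B_r'(x_0)}d(u)>0.
\]
For every $M$ there is a minimizer with $\Sigma=\emptyset$ whose trace is not $C^{1,\beta}$ near the origin for any $\beta>s$.
\end{theorem}

Our principal result concerns convex obstacles.

\begin{theorem}[Separation]\label{t3}
Let assumptions (I) and (II) hold and let $R>0$. There are $r_0,C>0$, depending only on $n,s,M,R$, with the following property. If $U$ is a minimizer, $|U|\leq R$ and $x_0\in\overline{\N}\cap B_{1/2}'$, then
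\[
\Sigma\cap B_{r_0}'(x_0)=\emptyset\qquad\text{and}\qquad\|u\|_{C^{1,s}(B_{r_0}'(x_0))}\leq C.
\]
In particular $\Sigma\cap\overline{\N}=\emptyset$ for every minimizer.
\end{theorem}

These theorems are proved in Sections 3--5. We shall use the scale invariant energy
\[
E(x,r)=E_U(x,r)=r^{2s-n}\int_{B_r^+(x)}|\nabla U|^2d\mu .
\]
The radial deformations $X\mapsto X+t\varphi(|X|)X$ preserve admissibility. The usual computation (see \cite{mps}), which does not involve the target, gives for every minimizer
\begin{equation}\label{mono}
E(0,r)-E(0,\rho)=2\int_{B_r^+\setminus B_\rho^+}|X|^{2s-n-2}\,|X\cdot\nabla U|^2\,d\mu,\qquad0<\rho<r\leq1.
\end{equation}
The same holds at any other center in $B_1'$.

Granting Theorem \ref{t1}, we show at once that (II) cannot be dropped from Theorem \ref{t3}.

\begin{theorem}[A star-shaped obstacle]\label{t4}
Let $n=m=2$, $s>1/2$ and
\[
\R^2\setminus M=\{\rho e^{i\theta}:\ 0\leq\rho<2+\cos N\theta\}.
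\]
If the integer $N$ is large enough, there is a minimizer with $\Sigma\cap\Gamma\neq\emptyset$.
\end{theorem}

\begin{proof}
In this proof the constants do not depend on $N$. The trace theorem on the cylinders $\partial B_\rho'\times(0,1)$ and the embedding $H^s(S^1)\subset C^{s-1/2}(S^1)$ give
\begin{equation}\label{slice}
\int_1^2\|v(\rho\,\cdot)\|^2_{C^{s-1/2}(S^1)}\,d\rho\leq C\|V\|^2_{H^1_a(B_2'\times(0,1))}.
\end{equation}
Let $Q=B_3'\times(0,1)$ and $U_0(X)=4x/|X|$. Then $U_0\in H^1_a(Q)$, and its trace $u_0$ takes values in $M$. For $\tau\in(0,1)$, minimize $\int_Q|\nabla U|^2d\mu$ among the maps with trace in $M$ which equal $U_0$ for $y\geq\tau$. A solution $U$ exists by the direct method. After projecting onto the disc of radius $4$ we may assume $|U|\leq4$. Its energy is at most that of $U_0$, and it is a minimizer in every half-ball of radius $\tau$ contained in $Q$. By Theorem \ref{t1}, $u$ has finitely many singular points in $B_2'$.

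Integration in $y$ gives $\|u-u_0\|_{L^2(B_3')}\leq C\tau^s$. By (\ref{slice}) there is $\rho\in(1,2)$ such that the circle $\partial B_\rho'$ avoids $\Sigma$ and, on it,
\[
\|u-u_0\|_{L^2}\leq C\tau^s,\qquad\|u-u_0\|_{C^{s-1/2}}\leq C.
\]
We can therefore fix $\tau$, independently of $N$, so that $|u-u_0|<1$ on this circle. Then $u$ has winding number $1$ around the origin along $\partial B_\rho'$. Since $0\notin M$, there is $x_0\in\Sigma\cap B_\rho'$ such that $u$ has nonzero winding number along all small circles centered at $x_0$. By (\ref{mono}), $E(x_0,r)\leq E(x_0,\tau)\leq C$ for $r\leq\tau$.

Suppose that $x_0\notin\overline{\N}$, and apply (\ref{slice}) to $U(x_0+rx,ry)$ with $r$ small. We obtain a loop $v:S^1\to\partial M$ with nonzero winding number and $\|v\|_{C^{s-1/2}}\leq C$. The argument of $v$ sweeps an interval of length at least $2\pi$. Hence $|v|=2+\cos(N\arg v)$ passes between $1$ and $3$ on at least $N$ non-overlapping arcs. One of them has length at most $2\pi/N$, so
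\[
2\leq C(2\pi/N)^{s-1/2}.
\]
This is false for large $N$. Thus $x_0\in\overline{\N}\setminus\N$, that is, $x_0\in\Gamma$. It remains to rescale $B_\tau^+(x_0)$ to $B_1^+$.
\end{proof}

\section{Minimizers of the weighted energy}

From now on $C$ denotes a constant which depends only on $n,s,M$ and, when a bound $|U|\leq R$ is assumed, on $R$.

\subsection{Preliminary results}

We use the weighted Poincar\'e inequality, the trace embedding of $H^1_a$ into $H^s$, and the compactness of the embeddings of $H^1_a$ into $L^2(d\mu)$ and into $L^2$ of the flat part.

A scalar function $w\in H^1_a(B_1^+)$ is called a \emph{subsolution} if $\int\nabla w\cdot\nabla\eta\,d\mu\leq0$ for all test functions $\eta\geq0$. Note that $\eta$ need not vanish on $B_1'$. By even reflection and \cite{fkse}, nonnegative subsolutions satisfy
\begin{equation}\label{sup}
\sup_{B_r^+}w\leq C_r\int_{B_1^+}w\,d\mu,\qquad r<1.
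\end{equation}
This remains true if the weight $y^a$ in the definition is multiplied by a function with values in $[1/4,4]$. If both $w$ and $-w$ are subsolutions, then $w$ is smooth in $x$ up to $B_1'$, with interior estimates \cite[Section 2]{css}.

\begin{proposition}\label{outer}
Let $U$ be a minimizer.

(a) Let $\xi$ be a smooth vector field on $\R^m$, bounded together with its derivatives, such that $\xi\cdot\nu\geq0$ on $\partial M$. Then, for every smooth test function $\eta\geq0$,
\begin{equation}\label{var}
\int\nabla U:\nabla\big(\eta\,\xi(U)\big)\,d\mu\geq0 .
\end{equation}

(b) If $K$ is the convex hull of $\partial M$, then $\dist(U,K)$ is a subsolution. In particular $U$ is locally bounded.
\end{proposition}

\begin{proof}
(a) The flow $\Phi_t$ of $\xi$ preserves $M$ for $t\geq0$. So $\Phi_{t\eta}(U)$ is a competitor, and it equals $U+t\eta\xi(U)+O(t^2)$ in $H^1_a$.

(b) Let $F$ be a mollification, at scale $\varepsilon$, of $(\dist(\cdot,K)-2\varepsilon)^+$. It is convex and vanishes near $K$. For $\xi=-\nabla F$, inequality (\ref{var}) reads
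\[
\int\nabla\big(F(U)\big)\cdot\nabla\eta\,d\mu\leq-\int\eta\,D^2F(U)(\nabla U,\nabla U)\,d\mu\leq0.
\]
We let $\varepsilon\searrow0$ and then apply (\ref{sup}).
\end{proof}

In the sequel \emph{homogeneous} means homogeneous of degree zero.

\begin{proposition}\label{liou}
Let $w\in H^1_a(B_1^+)$ be homogeneous. If $w$ is a subsolution, then it is constant. The same holds if $\operatorname{div}(y^a\nabla w)=0$ for $y>0$ and $w$ has constant trace.
\end{proposition}

\begin{proof}
We use test functions $\chi(|X|)\varphi(X/|X|)$ with $0\leq\chi\in C_c^\infty(0,1)$. In the first case we get
\[
\int_{S^+}y^a\,\nabla_Sw\cdot\nabla_S\varphi\leq0
\]
for all smooth $\varphi\geq0$ on the closed upper half-sphere $S^+$. Replacing $\varphi$ by $\|\varphi\|_\infty\pm\varphi$, we see that the integral vanishes for all smooth $\varphi$, and by density for $\varphi=w$. In the second case it vanishes for all $\varphi$ with zero trace, and we take $\varphi$ equal to $w$ minus its trace.
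\end{proof}

The next construction is a variant of that of Luckhaus \cite{lu}; see J. Roberts \cite{ro} for another weighted version. As in Hardt and Lin \cite{hl1}, a connectedness property of the target takes the place of all smallness assumptions. Here ordinary connectedness is enough, because point singularities in two variables have finite $H^s$ energy (compare \cite{bm}).

\begin{proposition}[Gluing]\label{glue}
Let $U,V$ be admissible, $0<\rho<\rho+\sigma\leq1$ and $A=B_{\rho+\sigma}^+\setminus B_\rho^+$. There is an admissible $W$, equal to $V$ in $B^+_{\rho+\sigma/4}$ and to $U$ outside $B^+_{\rho+3\sigma/4}$, such that
\[
\int_A|\nabla W|^2d\mu\leq C\int_A\big(|\nabla U|^2+|\nabla V|^2+\sigma^{-2}|U-V|^2\big)\,d\mu .
\]
\end{proposition}

\begin{proof}
Put $h=\sigma/(20\sqrt{n+1})$ and
\[
G=y^a\big(|\nabla U|^2+|\nabla V|^2+h^{-2}|U-V|^2\big)\mathbf 1_A.
\]
For $z\in[0,h)^n$ and $\ell\in(h,2h)$, consider the cubical grid of $\R^n$ with vertices $z+h\mathbb Z^n$. For a face $F$ of any dimension $0,\dots,n$, we write
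\[
\widehat F=F\times(0,\ell),\qquad e(F)=\int_{\widehat F}G+h\int_{F\times\{\ell\}}G,
\]
the integrals being taken with respect to the natural Hausdorff measures. For almost every $(z,\ell)$, the restrictions of $U$ and $V$ to the cells $\widehat F$ and $F\times\{\ell\}$ lying in $A$ are Sobolev maps, their traces on common faces agree, and their traces on $F$ take values in $M$. Averaging over $(z,\ell)$, we may also require
\begin{equation}\label{fub}
\sum_Fh^{n-\dim F}e(F)\leq C\int_AG\,dX.
\end{equation}

Let $\zeta$ be the multilinear interpolation, on the lattice $(z,0)+h\mathbb Z^{n+1}$, of the indicator function of $\{|X|<\rho+\sigma/2\}$. Put $Z=\zeta V+(1-\zeta)U$, so that $y^a|\nabla Z|^2\leq CG$ in $A$. We call a face $F$ \emph{mixed} if $\zeta(\cdot,0)$ takes both values $0$ and $1$ at its vertices. In that case $\widehat F$ lies within distance $\sigma/10$ of the sphere $\{|X|=\rho+\sigma/2\}$. On a face which is not mixed, the trace of $Z$ is $u$ or $v$.

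We define $W$ on the cells $\widehat F$, for $F$ mixed, by induction on $j=\dim F$. We keep $W=Z$ everywhere else, including the tops $F\times\{\ell\}$.

Let $j=1$ and $F=[p,q]$. By (\ref{curve}) there is a curve $\omega:F\to M$ from $Z(p,0)$ to $Z(q,0)$ with $|\omega'|\leq C_M|Z(p,0)-Z(q,0)|/h$. Let $L(x,y)$ be affine in $x$ and equal to $Z(x,y)$ for $x=p,q$. We set
\[
W(x,y)=\frac y\ell\,Z(x,y)+\Big(1-\frac y\ell\Big)\big(L(x,y)-L(x,0)+\omega(x)\big).
\]
Then $W=Z$ on the top and on the vertical sides of $\widehat F$, and $W=\omega$ on $F$. Put $I=e(F)+h\,e(\{p\})+h\,e(\{q\})$. The Cauchy--Schwarz inequality along horizontal segments gives
\[
\int_{\widehat F}y^a\big(|\nabla L|^2+h^{-2}|Z-L|^2\big)\leq CI.
\]
Along the vertical sides it gives $|Z(p,y)-Z(p,0)|^2\leq Ch^{1-a}e(\{p\})$, and likewise at $q$. Averaging over $y\in(\ell/2,\ell)$, we get $h^a|Z(p,0)-Z(q,0)|^2\leq CI$. These bounds imply $\int_{\widehat F}y^a|\nabla W|^2\leq CI$.

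Let now $j\geq2$. The map $W$ is already defined on the union $\partial'\widehat F$ of the top and the lateral faces of $\widehat F$. We extend it so that it is constant along the rays issued from the center of $F\times\{0\}$. Its trace on $F$ is the radial extension of its trace on $\partial F$, so it takes values in $M$. Moreover
\[
\int_{\widehat F}y^a|\nabla W|^2\leq Ch\int_0^1t^{\,j+a-2}\,dt\int_{\partial'\widehat F}y^a|\nabla W|^2,
\]
and the integral in $t$ is finite because $j\geq2$ and $a>-1$.

By induction, for every mixed face $F$,
\[
\int_{\widehat F}y^a|\nabla W|^2\leq C\sum_{F'\subset F}h^{\dim F-\dim F'}e(F').
\]
A face of a cube which is not mixed is not mixed either, so the pieces fit together into an admissible map. We conclude by summing over the mixed cubes and using (\ref{fub}).
\end{proof}

\begin{proposition}\label{comp}
(a) For every minimizer $U$, every $c\in M$ and every $r<1$,
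\begin{equation}\label{cacc}
\int_{B_r^+}|\nabla U|^2d\mu\leq\frac C{(1-r)^2}\int_{B_1^+}|U-c|^2d\mu .
\end{equation}

(b) A uniformly bounded sequence of minimizers has a subsequence which converges in $H^1_a(B_r^+)$, for every $r<1$, to a map which is a minimizer in $B_r^+$.
\end{proposition}

\begin{proof}
(a) Let $D(\rho)=\int_{B_\rho^+}|\nabla U|^2d\mu$. We compare $U$ with the map given by Proposition \ref{glue} for $V\equiv c$, and obtain
\[
D(\rho)\leq C\big(D(\rho+\sigma)-D(\rho)\big)+C\sigma^{-2}\int_{B_1^+}|U-c|^2d\mu.
\]
Hence $D(\rho)\leq\frac C{C+1}D(\rho+\sigma)+\sigma^{-2}\int_{B_1^+}|U-c|^2d\mu$, and the standard iteration gives (\ref{cacc}).

(b) By (a), a subsequence $U_k$ converges locally to a map $U$, weakly in $H^1_a$ and strongly in $L^2(d\mu)$, and the traces converge a.e. So $u\in M$ a.e. We may also assume that the measures $(|\nabla U_k|^2+|\nabla U|^2)\,d\mu$ converge weakly to a Radon measure $\mathfrak m$ on $B_1^+\cup B_1'$.

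Let $V$ have trace in $M$ and equal $U$ outside $B_\rho^+$, where $\rho<1$. Increasing $\rho$ slightly, we may assume $\mathfrak m(\{|X|=\rho\})=0$. Gluing $V$ to $U_k$ and using the minimality of $U_k$, we get for small $\sigma$
\[
\limsup_{k\to\infty}\int_{B_\rho^+}|\nabla U_k|^2d\mu\leq\int_{B_\rho^+}|\nabla V|^2d\mu+C\,\mathfrak m(\{\rho\leq|X|\leq\rho+\sigma\}).
\]
The last term tends to $0$ with $\sigma$. Lower semicontinuity shows that $U$ is a minimizer, and the choice $V=U$ gives the strong convergence.
\end{proof}

\subsection{Minimizers - proof of the partial regularity}

\begin{proposition}\label{eps}
For every $R$ there are $\varepsilon_0,\alpha\in(0,1)$ such that, if $U$ is a minimizer with $|U|\leq R$ and $E(0,1)\leq\varepsilon_0$, then
\[
[U]_{C^\alpha(\overline{B^+_{1/4}})}\leq C\,E(0,1)^{1/2}.
\]
\end{proposition}

\begin{proof}
We first show that there is $\kappa\in(0,1)$ such that, for minimizers bounded by $R$,
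\begin{equation}\label{decay}
E(0,1)\leq\kappa\quad\Longrightarrow\quad E(0,\kappa)\leq(1-\kappa)E(0,1).
\end{equation}
Otherwise there are minimizers $U_k$, bounded by $R$, with
\[
\varepsilon_k^2:=E_{U_k}(0,1)\to0,\qquad E_{U_k}(0,1/k)>(1-1/k)\varepsilon_k^2.
\]
Let $c_k$ be the $\mu$-average of $U_k$ and $V_k=(U_k-c_k)/\varepsilon_k$. Along a subsequence, $V_k\rightharpoonup V$ in $H^1_a(B_1^+)$ and $c_k\to c$. The trace inequality gives $c\in M$. By (\ref{mono}), $V$ is homogeneous.

Let $e\in\R^m$, with $e\cdot\nu(c)>0$ if $c\in\partial M$. If $\chi\geq0$ is a cut-off function with sufficiently small support and equal to $1$ near $c$, we can take $\xi=\chi e$ in (\ref{var}). Dividing by $\varepsilon_k$, we get
\[
\int\chi(U_k)\,\nabla(e\cdot V_k)\cdot\nabla\eta\,d\mu\geq-O(\varepsilon_k).
\]
Since $\chi(U_k)\to1$ boundedly in measure, $-e\cdot V$ is a subsolution. It is constant by Proposition \ref{liou}. Such vectors $e$ span $\R^m$ and $V$ has zero average, so $V=0$.

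By compactness, $V_k\to0$ in $L^2(d\mu)$ and $v_k\to0$ in $L^2(B_{1/2}')$. The second convergence gives $\dist(c_k,M)=o(\varepsilon_k)$. Now (\ref{cacc}), applied with a point of $M$ nearest to $c_k$, yields $E_{U_k}(0,1/2)=o(\varepsilon_k^2)$. This contradicts $E_{U_k}(0,1/2)\geq E_{U_k}(0,1/k)$ and proves (\ref{decay}).

If $\varepsilon_0$ is small, then $E(x,1/2)\leq\kappa$ for all $x\in B_{1/2}'$. Iterating (\ref{decay}), we find $\alpha\in(0,1)$ with $E(x,r)\leq Cr^{2\alpha}E(0,1)$ for $r\leq1/2$. The interior gradient estimate then gives
\[
|\nabla U(x,y)|\leq Cy^{-1}E(x,2y)^{1/2}\leq Cy^{\alpha-1}E(0,1)^{1/2},\qquad|x|<1/2,\ y\leq1/4,
\]
and the H\"older estimate follows by integration.
\end{proof}

Let $\Theta(x)=\lim_{r\searrow0}E(x,r)$. By Propositions \ref{outer} and \ref{comp}, for $x_0\in B_1'$ the maps $U(x_0+rx,ry)$ converge locally in $H^1_a$, along a sequence $r\searrow0$, to a map $V$ which is a minimizer in every half-ball. We call $V$ a \emph{tangent map} at $x_0$. It satisfies $E_V(0,\cdot)\equiv\Theta(x_0)$, so it is homogeneous by (\ref{mono}).\medskip

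\begin{proof}[Proof of Theorem \ref{t1}]
Local boundedness is Proposition \ref{outer}(b). After rescaling we may assume $|U|\leq R$.

If $\Theta(x)<\varepsilon_0$, then $x\notin\Sigma$ by Proposition \ref{eps}. If $x\notin\Sigma$, a tangent map at $x$ has constant trace. It is then constant by Proposition \ref{liou}, and $\Theta(x)=0$. Thus
\begin{equation}\label{sing}
\Sigma=\{\Theta>0\}=\{\Theta\geq\varepsilon_0\}.
\end{equation}

Formula (\ref{mono}), Proposition \ref{comp}(b) and (\ref{sing}) are the properties required by Federer's dimension reduction, as in \cite{su} or \cite[Chapter 3]{si}. Its conclusion is the following. If $\Sigma\neq\emptyset$, let $k$ be the largest integer for which some nonconstant homogeneous minimizer, bounded by $R$, is invariant under the translations of a $k$-dimensional subspace of $\R^n$. Then $\dim_{\mathcal H}\Sigma\leq k$, and $\Sigma$ is locally finite if $k=0$.

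By Proposition \ref{liou} the trace of such a minimizer is not constant, so $k\leq n-1$. If $k=n-1$, the trace takes two different constant values on the two sides of a hyperplane. Such a function belongs to $H^s_{loc}$ only if $s<1/2$. Hence $0\leq k\leq k_*$ whenever $\Sigma\neq\emptyset$.
\end{proof}

\section{Continuous minimizers - proof of the optimal regularity theorem}

We need the scalar theorem of \cite{css}, in the form with H\"older data given by L. Caffarelli, D. De Silva and O. Savin \cite[Theorem 6.1]{cds}.

\begin{itemize}
\item[(S)] Let $w\in C(\R^n)$ be bounded and let $f\in C^\gamma(B_1')$ with $\gamma>1-s$. Suppose that $w\geq0$ and $(-\Delta)^sw\geq f$ in $B_1'$, and that $(-\Delta)^sw=f$ in $B_1'\cap\{w>0\}$. Then
\[
\|w\|_{C^{1,s}(B_{1/2}')}\leq C_\gamma\big(\|w\|_\infty+\|f\|_{C^\gamma}\big).
\]
Moreover $\partial\{w>0\}$ is a $C^{1,\alpha}$ hypersurface near each of its points $x_0\in B_1'$ at which $\limsup_{r\searrow0}r^{-1-s}\sup_{B_r'(x_0)}w>0$.
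\end{itemize}

In the next two propositions $U$ is a minimizer such that
\begin{equation}\label{small}
U\in C(\overline{B_1^+}),\qquad E(0,1)\leq1,\qquad|U-p|\leq\delta\quad\text{for some }p\in\partial M.
\end{equation}
Here $\delta>0$ is a small constant depending only on $M$. In particular $d$ is smooth near the ball $\{|z-p|\leq2\delta\}$, and $d(z+t\nu(z))=d(z)+t$ for $z$ in this ball and $|t|\leq\delta$.

\begin{proposition}\label{mult}
Let (\ref{small}) hold. There is a Radon measure $\lambda\geq0$ on $B_1'$, supported in $\{u\in\partial M\}$, such that for every continuous $\R^m$-valued test function $\varphi$
\begin{equation}\label{el}
\int\nabla U:\nabla\varphi\,d\mu=\int_{B_1'}\nu(u)\cdot\varphi\,d\lambda .
\end{equation}
\end{proposition}

\begin{proof}
For small $t$ let
\[
V_t=U+t\varphi+\big[d(U)+t\varphi\cdot\nu(U)-d(U+t\varphi)\big]\,\nu(U+t\varphi).
\]
Then $V_t=U+t\varphi+O(t^2)$ in $H^1_a$ and $d(V_t)=d(U)+t\varphi\cdot\nu(U)$. So the left side of (\ref{el}) is nonnegative whenever $d(u)+t\varphi\cdot\nu(u)\geq0$ on $B_1'$ for all small $t>0$. In particular it vanishes if $\varphi\cdot\nu(U)\equiv0$.

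It remains to consider $\varphi=\eta\,\nu(U)$ with $\eta$ scalar. The left side is then a linear functional of $\eta$ which is nonnegative when the trace of $\eta$ is nonnegative. It is therefore given by a Radon measure $\lambda\geq0$ on $B_1'$. If the trace of $\eta$ is supported in $\{d(u)>0\}$, both $\eta$ and $-\eta$ are allowed, and the functional vanishes.
\end{proof}

The normal cone of $M$ is not a monotone operator. We compensate for this by dividing by a supersolution, a device used for harmonic maps by W. J\"ager and H. Kaul \cite{jk}.

\begin{proposition}\label{lip}
Let (\ref{small}) hold. Then $u$ is Lipschitz on $B_{1/2}'$, with constant at most $C$.
\end{proposition}

\begin{proof}
Let $h\in\R^n$ with $|h|\leq1/8$, and work in $B^+_{3/4}$. Let $U_h(x,y)=U(x+h,y)$, let $\lambda_h$ be the corresponding measure, and put $W=U_h-U$, $w=|W|^2$ and $\bar\lambda=\lambda+\lambda_h$. By (\ref{ball}),
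\[
\nu(u_h)\cdot W\leq C_Mw\ \text{ on }\operatorname{supp}\lambda_h,\qquad-\nu(u)\cdot W\leq C_Mw\ \text{ on }\operatorname{supp}\lambda.
\]
Let $\eta\geq0$ be a continuous test function. We write (\ref{el}) for $U_h$ and for $U$ with $\varphi=\eta W$, and subtract. This gives
\begin{equation}\label{sub}
\int\nabla w\cdot\nabla\eta\,d\mu\leq2C_M\int w\eta\,d\bar\lambda .
\end{equation}
Let $g=1+8C_M\,\nu(p)\cdot(U+U_h-2p)$. For small $\delta$ we have $1/2\leq g\leq2$ and $\nu(p)\cdot\nu(u)\geq1/2$. Hence (\ref{el}) yields
\begin{equation}\label{super}
\int\nabla g\cdot\nabla\eta\,d\mu\geq4C_M\int\eta\,d\bar\lambda\geq2C_M\int g\eta\,d\bar\lambda .
\end{equation}
Using $g\eta$ in (\ref{sub}) and $w\eta$ in (\ref{super}), we obtain
\[
\int g^2\,\nabla\Big(\frac wg\Big)\cdot\nabla\eta\,d\mu=\int\big[\nabla w\cdot\nabla(g\eta)-\nabla g\cdot\nabla(w\eta)\big]d\mu\leq0 .
\]
So $w/g$ is a subsolution for the weight $g^2y^a$. By (\ref{sup}),
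\[
\sup_{B^+_{1/2}}|U_h-U|^2\leq C\int_{B^+_{3/4}}|U_h-U|^2d\mu\leq C|h|^2,
\]
which is the assertion.
\end{proof}

As in the local theory \cite{fks}, we now treat separately the distance $d(u)$ and the projection $\Pi(u)$.

\begin{proposition}\label{opt}
For every $R$ there is $\varepsilon_1>0$ such that, if $U$ is a minimizer with $|U|\leq R$ and $E(0,1)\leq\varepsilon_1$, then $\|u\|_{C^{1,s}(B'_{1/64})}\leq C$.
\end{proposition}

\begin{proof}
We replace $U$ by $U(\cdot/4)$ and prove the estimate in $B'_{1/16}$. By Proposition \ref{eps} and (\ref{mono}), if $\varepsilon_1$ is small then $U$ is continuous on $\overline{B_1^+}$, its oscillation is at most $\delta$, and $E(0,1)\leq1$. If $u$ does not touch $\partial M$ in $B_1'$, all small smooth variations are admissible, and the estimate follows from the linear theory. So we assume (\ref{small}).

\emph{1. The nonlocal equation.} Let $\zeta\in C_c^\infty(B_{1/2}';[0,1])$ equal $1$ on $B_{1/4}'$, and let $\tilde u=p+\zeta(u-p)$. By Proposition \ref{lip}, $\tilde u$ is Lipschitz on $\R^n$. Let $\tilde U$ be its extension in the sense of \cite{cs}.

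The difference $Z=U-\tilde U$ solves $\operatorname{div}(y^a\nabla Z)=0$ and has zero trace on $B'_{1/4}$. By difference quotients, all its derivatives in $x$ are bounded in $H^1_a(B_{1/5}^+)$. Since $\partial_y(y^a\partial_yZ)=-y^a\Delta_xZ$, the function $y^a\partial_yZ$ converges as $y\searrow0$ in $H^k(B'_{1/8})$, for every $k$. We absorb the normalizing constant of the extension in $\lambda$. Then (\ref{el}) becomes
\begin{equation}\label{nonloc}
\langle(-\Delta)^s\tilde u,\varphi\rangle=\int\nu(u)\cdot\varphi\,d\lambda+\int\psi\cdot\varphi\,dx
\end{equation}
for all Lipschitz $\varphi$ with compact support in $B'_{1/8}$. Here $\|\psi\|_{C^1(B'_{1/8})}\leq C$, and the bracket is the duality between $H^{-s}$ and $H^s$.

\emph{2. A chain rule.} Let $F$ be $d$ or a component of $\Pi$. Put
\[
T(b,q)=F(b+q)-F(b)-\nabla F(b)\cdot q,
\]
\[
\mathcal R_F(x)=c_{n,s}\int_{\R^n}\frac{T\big(\tilde u(x),\tilde u(x+z)-\tilde u(x)\big)}{|z|^{n+2s}}\,dz,
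\]
where $c_{n,s}$ is the constant in the definition of $(-\Delta)^s$. The integral converges absolutely, because $|T|\leq C|q|^2$. For $\eta\in C_c^\infty(B_{1/8}')$ we have
\begin{equation}\label{chain}
\langle(-\Delta)^sF(\tilde u),\eta\rangle=\langle(-\Delta)^s\tilde u,\eta\nabla F(\tilde u)\rangle-\int\mathcal R_F\,\eta\,dx.
\end{equation}
Indeed, this is an algebraic identity when the kernel is restricted to $|z|>\varepsilon$. We write the brackets as symmetric double integrals and let $\varepsilon\searrow0$ by dominated convergence.

Fix $\gamma$ with $1-s<\gamma<\min\{1,2-2s\}$, and let $t=|x-x'|\leq1$. The increments $q=\tilde u(x+z)-\tilde u(x)$ and $q'=\tilde u(x'+z)-\tilde u(x')$ satisfy
\[
|q|+|q'|\leq C\min\{|z|,1\},\qquad|q-q'|\leq C\min\{|z|,t\}\leq Ct^\gamma\min\{|z|,1\}^{1-\gamma}.
\]
Since $|\partial_bT|\leq C|q|^2$ and $|\partial_qT|\leq C|q|$, we get
\[
|\mathcal R_F(x)-\mathcal R_F(x')|\leq Ct^\gamma\int_{\R^n}\frac{\min\{|z|,1\}^{2-\gamma}}{|z|^{n+2s}}\,dz\leq Ct^\gamma .
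\]
From (\ref{nonloc}) and (\ref{chain}) we conclude that, in $B_{1/8}'$,
\begin{equation}\label{split}
(-\Delta)^sF(\tilde u)=\big(\nabla F(u)\cdot\nu(u)\big)\lambda+f_F,\qquad\|f_F\|_{C^\gamma(B'_{1/8})}\leq C,
\end{equation}
where $f_F=\nabla F(u)\cdot\psi-\mathcal R_F$.

\emph{3. Conclusion.} The projection $\Pi$ is constant along normal lines, so $\lambda$ does not appear in (\ref{split}) for its components. The interior Schauder estimate for $(-\Delta)^s$ (see \cite[Section 2]{sil}) bounds $\Pi(u)$ in $C^{1,\gamma+2s-1}(B'_{1/16})$. Note that $s<\gamma+2s-1<1$.

For $F=d$ we have $\nabla F\cdot\nu=1$. Since $\lambda\geq0$ is supported in $\{d(u)=0\}$, the function $d(\tilde u)$ satisfies the hypotheses of (S) in $B'_{1/8}$. So it is bounded in $C^{1,s}(B'_{1/16})$. Finally, $u=\Pi(u)+d(u)\,\nu(\Pi(u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $x_0\notin\Sigma$, then $\Theta(x_0)=0$ by (\ref{sing}), and Proposition \ref{opt} applies in a small half-ball centered at $x_0$. If moreover $x_0\in\Gamma$, then $u(x_0)\in\partial M$ and $\N=\{d(u)>0\}$ near $x_0$. We have just seen that $d(u)$ coincides near $x_0$ with a function to which (S) applies. This gives the assertion on $\Gamma$.

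For the optimality, let $w$ be the solution of the scalar thin obstacle problem which is homogeneous of degree $1+s$ and has trace $(x_1^+)^{1+s}$ (see \cite{css}). For all test functions $\eta$ it satisfies $\int\nabla w\cdot\nabla\eta\,d\mu=\int_{B_1'}\lambda_0\,\eta\,dx$, where $\lambda_0=c\,(x_1^-)^{1-s}$ and $c>0$. Take $p\in\partial M$ and $U=p+\varepsilon w\,\nu(p)$. This map is admissible for small $\varepsilon>0$.

Let $U+\varphi$ be a competitor. Where $\lambda_0>0$ we have $u=p$, so $\nu(p)\cdot\varphi\geq-C_M|\varphi|^2$ by (\ref{ball}). Hence
\[
\int|\nabla(U+\varphi)|^2d\mu-\int|\nabla U|^2d\mu\geq\int|\nabla\varphi|^2d\mu-C\varepsilon\int_{B_1'}|\varphi|^2dx.
\]
By the trace inequality the right side is nonnegative for all $\varphi$ if $\varepsilon$ is small. So $U$ is a minimizer, and its trace is $p+\varepsilon(x_1^+)^{1+s}\nu(p)$.
\end{proof}

\section{Convex obstacles - proof of the separation theorem}

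In this section (II) is assumed. Then
\[
d(z)=\max_{p\in\partial\mathcal O}\nu(p)\cdot(z-p),\qquad z\in\R^m.
\]
For a minimizer $U$ this has two consequences. First, $\operatorname{div}(y^a\nabla d(U))\geq0$ weakly in $\{y>0\}$, since $d(U)$ is a maximum of solutions. Second, $d(U)^+=\dist(U,\overline{\mathcal O})$ is a subsolution, by Proposition \ref{outer}(b). The local counterpart of the second property is used in \cite{fgks}. The next statement is specific to the nonlocal problem.

\begin{proposition}\label{inside}
Let $V$ be a nonconstant homogeneous minimizer. Then $V(x,y)\in\mathcal O$ for all $y>0$.
\end{proposition}

\begin{proof}
By Proposition \ref{liou}, $d(V)^+$ is a constant $c_0$. Suppose $c_0>0$. Let $\chi$ be a cut-off function which vanishes near $\partial M$ and equals $1$ on $\{d=c_0\}$. For $e\in\R^m$, inequality (\ref{var}) with $\xi=-\chi e$ shows that $e\cdot V$ is a subsolution. Then $V$ is constant by Proposition \ref{liou}, which is excluded. So $V$ takes values in $\overline{\mathcal O}$.

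Suppose now that $V(X_1)=p\in\partial\mathcal O$ at a point $X_1$ with $y_1>0$. The function $\nu(p)\cdot(V-p)$ is nonpositive and vanishes at $X_1$. By the strong maximum principle it vanishes identically. Thus $V$ takes values in the intersection of $\overline{\mathcal O}$ with its supporting hyperplane at $p$. This set lies in $\partial\mathcal O$, and $\nu\equiv\nu(p)$ on it because $\partial\mathcal O$ is smooth.

Let $e\perp\nu(p)$ and $\xi=-\chi\,(e-(e\cdot\nu)\nu)$, where now $\chi=1$ on $\partial\mathcal O$ and $\chi$ is supported in a small neighborhood of $\partial\mathcal O$. Then $\xi\cdot\nu=0$ on $\partial M$ and $\xi(V)\equiv-e$. By (\ref{var}), $e\cdot V$ is a subsolution, hence a constant. So $V$ is constant, which is again a contradiction.
\end{proof}

We combine this with a quadratic barrier of the kind used for the scalar Signorini problem by L. Caffarelli \cite{ca}. The comparison has to be made in $H^1_a$, since $U$ may be discontinuous. Put
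\[
k_0=\frac n{1+a},\qquad y_0=(8k_0)^{-1/2}<\frac12 .
\]

\begin{proposition}\label{contact}
Let $U$ be a minimizer in $B_2^+$. Suppose that, for some $\theta>0$,
\[
d(U)\leq\theta\ \text{ in }B^+_{3/2},\qquad d(U)\leq-\theta\ \text{ on }B_1'\times\{y_0\}.
\]
Then $\N\cap B_{1/2}'=\emptyset$.
\end{proposition}

\begin{proof}
Let $\bar x\in B_{1/2}'\setminus\Sigma$, $Q=B_1'\times(0,y_0)$, $D=d(U)$ and
\[
b(x,y)=8\theta\big(|x-\bar x|^2-k_0y^2\big).
\]
We have $\operatorname{div}(y^a\nabla b)=0$, and $y^a\partial_yb\to0$ as $y\searrow0$. So $\int\nabla b\cdot\nabla\eta\,d\mu=0$ for every test function $\eta$ in $B_2^+$. Also $b\geq\theta$ on the lateral boundary of $Q$ and $b\geq-\theta$ on its top. Hence, for $\tau>0$,
\[
\eta=(D-b-\tau)^+\mathbf 1_Q
\]
is a test function in $B_2^+$.

Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ near $0$ and supported in $\{8\theta k_0y^2<\tau\}$. Where $\chi\eta>0$ we have $D>b+\tau>0$. Therefore
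\[
\int\nabla D\cdot\nabla(\chi\eta)\,d\mu=\int\nabla D^+\cdot\nabla(\chi\eta)\,d\mu\leq0 .
\]
The function $(1-\chi)\eta$ has compact support in $\{y>0\}$, so $\int\nabla D\cdot\nabla((1-\chi)\eta)\,d\mu\leq0$ as well. Adding the two inequalities, we obtain
\[
\int|\nabla\eta|^2d\mu=\int\nabla(D-b)\cdot\nabla\eta\,d\mu\leq0 .
\]
Thus $\eta=0$ for every $\tau>0$, and $D\leq b$ in $Q$. Taking traces, $d(u(x))\leq8\theta|x-\bar x|^2$ for a.e. $x\in B_1'$. As $u$ is continuous at $\bar x$, we conclude that $u(\bar x)\in\partial M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Proposition \ref{opt} it is enough to find $r_1\in(0,1/2)$, depending only on $n,s,M,R$, such that $E(x_0,r_1)\leq\varepsilon_1$ for all $U$ and $x_0$ as in the statement. Then $r_0=r_1/64$ has the required property.

Suppose that there is no such $r_1$. After translations we obtain minimizers $U_k$ in $B^+_{1/2}$, with non-contact sets $\N_k$, such that
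\[
|U_k|\leq R,\qquad0\in\overline{\N_k},\qquad E_{U_k}(0,1/k)>\varepsilon_1 .
\]
By Proposition \ref{comp}, a subsequence converges in $H^1_a(B^+_{1/4})$ to a minimizer $U$. By (\ref{mono}), $E_U(0,r)\geq\varepsilon_1$ for every $r\leq1/4$. So $U$ has a nonconstant tangent map $V$ at the origin. A diagonal argument gives $\rho_j\searrow0$ and $k_j\to\infty$ such that
\[
V_j:=U_{k_j}(\rho_j\,\cdot)\longrightarrow V\quad\text{in }L^2(B_2^+,d\mu).
\]

By Proposition \ref{inside}, $d(V)^+=0$, and there is $\theta>0$ with $d(V)\leq-2\theta$ on the compact set $\overline{B_1'}\times\{y_0\}$. By interior estimates, $V_j\to V$ uniformly on this set. The subsolutions $d(V_j)^+$ tend to $0$ in $L^2(B_2^+,d\mu)$, hence uniformly in $B^+_{3/2}$ by (\ref{sup}).

For large $j$, Proposition \ref{contact} therefore applies to $V_j$. It gives $\N_{k_j}\cap B'_{\rho_j/2}=\emptyset$, which contradicts $0\in\overline{\N_{k_j}}$.

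The last assertion of the theorem follows by rescaling, since minimizers are locally bounded.
\end{proof}

\begin{remark}
The convexity of $\mathcal O$ is used only through its supporting hyperplanes. The boundary of the obstacle may thus contain segments and flat pieces of any dimension, and no unique continuation argument is needed.
\end{remark}

\begin{corollary}
Let assumptions (I) and (II) hold and let $U$ be a minimizer. Then $\dist(u,\mathcal O)\in C^{1,s}_{loc}(B_1')$, even when $u$ is discontinuous. In a small half-ball around each singular point, $U$ has its trace in $\partial\mathcal O$ and minimizes the energy among the maps with this property.
\end{corollary}

\begin{proof}
By Theorem \ref{t3}, the open sets $B_1'\setminus\Sigma$ and $B_1'\setminus\overline{\N}$ cover $B_1'$. On the first, $d(u)$ is locally $C^{1,s}$ by Theorem \ref{t2}, because $d$ is smooth on $M$ under (II). On the second, $d(u)=0$ a.e., because $\Sigma$ is a null set by Theorem \ref{t1}. The second set contains $\Sigma$, and every map with trace in $\partial\mathcal O$ is admissible. This gives the last assertion.
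\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{au} A.A. Arkhipova, N.N. Ural'tseva, The regularity of solutions of diagonal elliptic systems under boundary convex constraints, Zap. Nauchn. Sem. LOMI 152 (1986).

\bibitem{ac} I. Athanasopoulos, L. Caffarelli, Optimal regularity of lower dimensional obstacle problems, Zap. Nauchn. Sem. POMI 310 (2004).

\bibitem{bm} H. Brezis, P. Mironescu, Density in $W^{s,p}(\Omega;N)$, J. Funct. Anal. 269 (2015).

\bibitem{ca} L. Caffarelli, Further regularity for the Signorini problem, Comm. Partial Differential Equations 4 (1979).

\bibitem{cds} L. Caffarelli, D. De Silva, O. Savin, The two membranes problem for different operators, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017); arXiv:1601.02548.

\bibitem{css} L. Caffarelli, S. Salsa, L. Silvestre, Regularity estimates for the solution and the free boundary of the obstacle problem for the fractional Laplacian, Invent. Math. 171 (2008).

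\bibitem{cs} L. Caffarelli, L. Silvestre, An extension problem related to the fractional Laplacian, Comm. Partial Differential Equations 32 (2007).

\bibitem{df} F. Duzaar, M. Fuchs, Optimal regularity theorems for variational problems with obstacles, Manuscripta Math. 56 (1986).

\bibitem{dg} F. Duzaar, J.F. Grotowski, Energy minimizing harmonic maps with an obstacle at the free boundary, Manuscripta Math. 83 (1994).

\bibitem{ds} F. Duzaar, K. Steffen, An optimal estimate for the singular set of a harmonic map in the free boundary, J. Reine Angew. Math. 401 (1989).

\bibitem{fkse} E. Fabes, C. Kenig, R. Serapioni, The local regularity of solutions of degenerate elliptic equations, Comm. Partial Differential Equations 7 (1982).

\bibitem{fgks} A. Figalli, A. Guerra, S. Kim, H. Shahgholian, Constraint maps: singularities vs free boundaries, preprint (2024).

\bibitem{fks} A. Figalli, S. Kim, H. Shahgholian, Constraint maps with free boundaries: the obstacle case, Arch. Ration. Mech. Anal. 248 (2024).

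\bibitem{hl1} R. Hardt, F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient, Comm. Pure Appl. Math. 40 (1987).

\bibitem{hl2} R. Hardt, F.-H. Lin, Partially constrained boundary conditions with energy minimizing mappings, Comm. Pure Appl. Math. 42 (1989).

\bibitem{hi} S. Hildebrandt, On the regularity of solutions of two-dimensional variational problems with obstructions, Comm. Pure Appl. Math. 25 (1972).

\bibitem{hn} S. Hildebrandt, J.C.C. Nitsche, Optimal boundary regularity for minimal surfaces with a free boundary, Manuscripta Math. 33 (1981).

\bibitem{jk} W. J\"ager, H. Kaul, Uniqueness and stability of harmonic maps and their Jacobi fields, Manuscripta Math. 28 (1979).

\bibitem{li} Y. Liu, The sharp $C^{1,1}$ target threshold for minimizing constraint maps, arXiv:2609.08952.

\bibitem{lr} C.W.K. Lo, J.F. Rodrigues, On a class of nonlocal obstacle type problems related to the distributional Riesz fractional derivative, arXiv:2101.06863.

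\bibitem{lu} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold, Indiana Univ. Math. J. 37 (1988).

\bibitem{mp} V. Millot, M. Pegon, Minimizing $1/2$-harmonic maps into spheres, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem{mps} V. Millot, M. Pegon, A. Schikorra, Partial regularity for fractional harmonic maps into spheres, Arch. Ration. Mech. Anal. 242 (2021).

\bibitem{msy} V. Millot, Y. Sire, H. Yu, Minimizing fractional harmonic maps on the real line in the supercritical regime, Discrete Contin. Dyn. Syst. 38 (2018).

\bibitem{ro} J. Roberts, A regularity theory for intrinsic minimising fractional harmonic maps, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem{su} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps, J. Differential Geom. 17 (1982).

\bibitem{sil} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, Comm. Pure Appl. Math. 60 (2007).

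\bibitem{si} L. Simon, Theorems on Regularity and Singularity of Energy Minimizing Maps, Birkh\"auser, Basel, 1996.

\end{thebibliography}

\end{document}
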